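\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:universal}}
\newtheorem*{thmB}{Theorem~\ref{thm:stable}}
\theoremstyle{definition}
\newtheorem{mdef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\hs}{\hat{s}}
\newcommand{\hd}{\hat{d}}
\newcommand{\hp}{\hat{p}}
\newcommand{\cC}{\mathcal{C}}

\title{Small universal quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quiver is $n$-universal if every quiver with $n$ vertices occurs as a
subquiver in its mutation class. The known examples have a number of vertices
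quadratic in $n$. We show that the least possible number is $3n/2+O(1)$. We also
show that two quivers with $n$ vertices whose exchange matrices are congruent
over the integers become mutation-equivalent once $O(\sqrt n)$ vertices are
added to each.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Fomin and Zelevinsky defined quiver mutation in 2002, as the combinatorial rule
underlying cluster algebras~\cite{FZ}. Much of what is known about it has come
from asking which subquivers can occur in a given mutation class.

At one extreme lie the quivers with finite mutation class, which were classified
by Felikson, Shapiro and Tumarkin~\cite{FST}. Finiteness passes to subquivers,
so it is detected by the minimal mutation-infinite quivers. These have at most
ten vertices. Lawson classified them in~\cite{Lawson}, using special sequences
of mutations which keep the subquivers under control, and Lawson and Mills
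studied their mutation classes in~\cite{LM}. Ervin and Jackson~\cite{EJ}
considered the partial ordering that subquivers induce on all mutation classes.

At the other extreme lie the $n$-universal quivers of Fomin, Igusa and
Lee~\cite{FIL}, whose mutation classes contain every quiver with $n$ vertices
as a subquiver. Their construction attaches a separate small quiver to each pair
of vertices and uses $2n^2-n$ vertices in all. We know of no subquadratic
construction in the literature.

The question behind this paper is how many vertices a mutation class needs in
order to contain a prescribed collection of quivers. One constraint comes from
linear algebra: mutation-equivalent quivers have exchange matrices which are
congruent over $\Z$. Congruence is very far from implying mutation equivalence.
The minimal mutation-infinite quiver $1\rightrightarrows 2\to 3$, for example,
is congruent to a single arrow together with an isolated vertex. Finer
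invariants are given in~\cite{Casals,SU}, and~\cite{AHJL} shows how delicate
mutation classes already are with four vertices.

We prove that, after a small number of extra vertices is allowed, the constraint
from linear algebra is the only one. For universal quivers this determines the
optimal size up to an additive constant.

\begin{thmA}
The least number $u(n)$ of vertices of an $n$-universal quiver satisfies
\[ \lfloor 3n/2\rfloor\le u(n)\le\lfloor 3n/2\rfloor+81. \]
\end{thmA}

\begin{thmB}
For any quiver $R$ with $n\ge2$ vertices there is a quiver with at most
$n+7\sqrt n+82$ vertices in whose mutation class every quiver congruent to $R$
occurs as a subquiver.
\end{thmB}

The second theorem answers the question above for every collection of quivers,
up to a square root error. It also limits the search for mutation invariants. An
invariant which is additive over disjoint unions, and which changes by a bounded
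amount when a vertex is removed, can depend only on the congruence class of the
exchange matrix.

Section~\ref{sec:mutations} fixes the definitions and proves the lower bound. In
Section~\ref{sec:config} we describe quivers by families of vectors, following
Fock and Goncharov~\cite{FG}, and compute the effect of one family of mutation
cycles. Section~\ref{sec:moves} combines these cycles into moves, which use 64
auxiliary vertices to perform elementary row operations on an arbitrarily large
exchange matrix. The theorems are proved in Section~\ref{sec:universal}.
Appendix~\ref{sec:check} verifies the simplest move directly on the quiver.

The idea of changing the number of arrows between two vertices by running a
mutation cycle elsewhere is taken from~\cite{FIL}. Cycles related to ours occur
in the cluster realisations of Weyl groups and of $q$-Painlev\'e
equations~\cite{BGM,IIO}. What is new here is a way of aiming one fixed set of
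cycles at any chosen vertex, regardless of the other arrows in the quiver. None
of the proofs uses a computer.

\section{Mutations}\label{sec:mutations}

\begin{mdef}
A \textbf{quiver} $Q$ is a finite directed graph, possibly with multiple arrows,
without loops or oriented 2-cycles. Its \textbf{exchange matrix} is the
skew-symmetric integer matrix $B_Q=(b_{ij})$, where $b_{ij}$ is the number of
arrows $i\to j$ minus the number of arrows $j\to i$.
\end{mdef}

\begin{mdef}
\textbf{Mutation} at a vertex $k$ replaces $(b_{ij})$ by $(b'_{ij})$, where
\begin{equation}\label{eq:mut}
b'_{ij}=\begin{cases}
-b_{ij} & \text{if $i=k$ or $j=k$,}\\
b_{ij}+\tfrac12\bigl(|b_{ik}|\,b_{kj}+b_{ik}\,|b_{kj}|\bigr) & \text{otherwise.}
\end{cases}
\end{equation}
Quivers related by a sequence of mutations are \textbf{mutation-equivalent}.
\end{mdef}

\subsection{Partial ordering on mutation classes}

A subquiver always means a complete subquiver, whose exchange matrix is a
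principal submatrix of the original one.

\begin{mdef}
A quiver $R$ \textbf{embeds} in $Q$ if it is isomorphic to a subquiver of a
quiver mutation-equivalent to $Q$. The quiver $Q$ is \textbf{$n$-universal} if
every quiver with $n$ vertices embeds in it. We write $u(n)$ for the least
number of vertices of an $n$-universal quiver.
\end{mdef}

No bound is placed on the number of arrows of $R$, so an $n$-universal quiver is
mutation-infinite for $n\ge2$.

\subsection{Properties of universal quivers}

\begin{mdef}
Two quivers $R$ and $R'$ with $n$ vertices are \textbf{congruent} if
$B_{R'}=gB_Rg^T$ for some $g\in GL_n(\Z)$.
\end{mdef}

Suppose that $B_Q$ is the matrix of a skew form in a basis $(e_i)$. Then the
mutated matrix~\eqref{eq:mut} is the matrix of the same form in the basis
consisting of $-e_k$ and the vectors $e_i+\max(b_{ik},0)e_k$ for $i\ne k$. This
gives the following standard fact; compare~\cite[Lemma 3.2]{BFZ}.

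\begin{prop}\label{prop:congruent}
Mutation-equivalent quivers are congruent. In particular their exchange matrices
have the same rank.
\end{prop}

Congruence classes are described by the classical skew normal form.

\begin{thm}[{\cite[Chapter IV]{Newman}}]\label{thm:normal}
Every skew-symmetric integer matrix is congruent over $\Z$ to a direct sum of a
zero matrix and matrices
$\left(\begin{smallmatrix}0&\delta\\-\delta&0\end{smallmatrix}\right)$ with
$\delta\in\Z$.
\end{thm}

\begin{prop}\label{prop:lower}
An $n$-universal quiver has at least $\lfloor 3n/2\rfloor$ vertices.
\end{prop}
\begin{proof}
Let $Q$ be $n$-universal with $N$ vertices. The quiver with $n$ vertices and no
arrows embeds in $Q$, so $B_Q$ is congruent to a matrix with an $n\times n$
principal zero block. Hence $B_Q$ has rank at most $2(N-n)$. A union of
$\lfloor n/2\rfloor$ disjoint arrows also embeds in $Q$, so the rank is at least
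$2\lfloor n/2\rfloor$. Therefore $N\ge n+\lfloor n/2\rfloor$.
\end{proof}

\section{Vector configurations}\label{sec:config}

Let $V$ be a rational vector space with a skew-symmetric bilinear form
$\pr{\cdot}{\cdot}$, which may be degenerate.

\begin{mdef}
A \textbf{configuration} is a finite indexed family $(y_i)$ of vectors in $V$
such that all $\pr{y_i}{y_j}$ are integers. Its quiver has exchange matrix
$b_{ij}=\pr{y_i}{y_j}$. \textbf{Mutation} at $k$ replaces $y_k$ by $-y_k$, and
every other $y_i$ by
\[ y_i+\tfrac12\,|\pr{y_i}{y_k}|\,y_k. \]
\end{mdef}

The vectors need not be independent, distinct or non-zero. Mutation of
configurations is an involution, and expanding the new pairings gives
exactly~\eqref{eq:mut}. Thus mutation-equivalent configurations have
mutation-equivalent quivers. We say that one configuration \textbf{can be
changed} into another if the two are mutation-equivalent. Any such change can be
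reversed.

\subsection{Blocks}

\begin{mdef}
A \textbf{block} is a finite family of pairwise orthogonal vectors with sum
zero. For a block $K$ put
\[ F_K(y)=y+\tfrac12\sum_{k\in K}|\pr{y}{k}|\,k. \]
\end{mdef}

The map $F_K$ does not change the pairings with members of $K$, so its inverse
is $F_{-K}$. It fixes every $y$ for which $|\pr{y}{k}|$ is independent of
$k\in K$.

Suppose that $K$ is part of a configuration. \textbf{Mutating at $K$} means
mutating once at each member, in any order. As the members are orthogonal, this
replaces $K$ by $-K$ and applies $F_K$ to all other vectors.

\subsection{A family of mutation cycles}\label{sec:cycles}

Let $s,t,d,p$ be vectors with $\pr{t}{s}=1$, all other pairs among them being
orthogonal. The case $p=d$ is allowed.

\begin{mdef}
The \textbf{switch} $S(s,d,p)$ is the block
\[ (\,s+p+d,\quad s-p-d,\quad -s+p,\quad -s-p\,). \]
A block $K$ is \textbf{adapted} to $(s,t,d,p)$ if its members are written as
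\[ k=\bar k+\sigma_k(t+\varepsilon_kp),\qquad \sigma_k,\varepsilon_k\in\{1,-1\}, \]
where the vectors $\bar k$ form a block orthogonal to $s,t,d,p$ and
$\sum\sigma_k=\sum\sigma_k\varepsilon_k=0$. Its \textbf{direction} is
\[ v=\sum_{\varepsilon_k=1}\bar k=\tfrac12\sum_{k\in K}\varepsilon_k\bar k
=\tfrac12\sum_{k\in K}\varepsilon_kk. \]
\end{mdef}

For example, if $\gamma$ is orthogonal to $s,t,d,p$ then
\[ K(t,p,\gamma)=(\,\gamma+t+p,\quad -t-p,\quad -\gamma+t-p,\quad -t+p\,) \]
is adapted with direction $\gamma$. Its vectors $\bar k$ are
$\gamma,0,-\gamma,0$.

All of our moves are built from the following computation.

\begin{prop}\label{prop:cycle}
Suppose that a configuration contains $S=S(s,d,p)$ and, disjoint from it, a
block $K$ adapted to $(s,t,d,p)$ with direction $v$. Mutating at $K$, $S$, $K$,
$S$ in turn restores $K$ and $S$, and applies
$\Phi=F_S^{-1}F_K^{-1}F_SF_K$ to every other vector $y$. Write
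\[ c=\pr{y}{s},\quad T=\pr{y}{t},\quad z=\pr{y}{d},\quad P=\pr{y}{p},\quad
G=\sum_{k\in K}|\pr{y}{\bar k}|. \]
\begin{enumerate}
\item[\textup{(i)}] If $z=P=0$ then $\Phi(y)=y$.
\item[\textup{(ii)}] If $P=G=0$ then $\Phi(y)=y$.
\item[\textup{(iii)}] If $c=T=0$ and $|P|\ge|z|+G$ then
$\Phi(y)=y+zv+\pr{y}{v}d$.
\item[\textup{(iv)}] If $c=0$, $|P|\ge|z|$ and $|T|\ge|P|+|z|+G$ then
$\Phi(y)=y$.
\end{enumerate}
\end{prop}
\begin{proof}
Each $k\in K$ is orthogonal to $d$ and $p$ and has $\pr{k}{s}=\sigma_k$. Hence
$|\pr{k}{u}|=1$ for all $u\in S$, and mutating at either block leaves the other
unchanged. Each block is negated twice, which proves the first statement. Note
that $F_K^{\pm1}$ and $F_S^{\pm1}$ preserve the pairings with $d$ and $p$. Put
\[ \eta_k=\sigma_k\pr{y}{k}=\sigma_k\pr{y}{\bar k}+T+\varepsilon_kP. \]

A vector orthogonal to $d$ and $p$ is fixed by $F_S^{\pm1}$. In case (i) this
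applies to both $y$ and $F_K(y)$, so $\Phi(y)=y$.

In case (ii) the numbers $\eta_k$ are all equal, so $F_K(y)=y$. The map $F_S$
adds a combination of $s,d,p$, which changes every $\eta_k$ by the same amount.
So $F_K^{-1}$ fixes $F_S(y)$, and again $\Phi(y)=y$.

For (iii) and (iv), choose $\theta=\pm1$ with $\theta P=|P|$. Let $y'$ be any
vector with $\pr{y'}{d}=z$ and $\pr{y'}{p}=P$, for which $c'=\pr{y'}{s}$
satisfies $|c'|\le|P|-|z|$. The absolute values of its pairings with the four
members of $S$ are
\[ \theta(P+z+c'),\quad\theta(P+z-c'),\quad\theta(P-c'),\quad\theta(P+c'). \]
Substituting these into the definition gives
\begin{equation}\label{eq:switch}
F_S^{\pm1}(y')=y'\pm\theta(zs+c'd).
\end{equation}

In case (iii) put $\lambda_k=\theta\varepsilon_k$. In case (iv) let every
$\lambda_k$ be the same sign, with $\lambda_kT=|T|$. In both cases
$\lambda_k\eta_k\ge|z|$ for all $k$. The vector $w=\frac12\sum\lambda_kk$ equals
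$\theta v$ in case (iii) and $0$ in case (iv). In both cases $\pr{w}{s}=0$ and
$|\pr{y}{w}|\le|P|-|z|$.

We now follow $y$ through the four maps. The first gives
\[ y_1=y+\tfrac12\sum\lambda_k\eta_kk,\qquad\text{with}\quad
\pr{y_1}{s}=\tfrac12\sum\lambda_k\pr{y}{k}=\pr{y}{w}. \]
By~\eqref{eq:switch} the second gives $y_2=y_1+\theta(zs+\pr{y}{w}d)$. Here
$\sigma_k\pr{y_2}{k}=\eta_k-\theta z$, so
$|\pr{y_2}{k}|=\lambda_k(\eta_k-\theta z)$. The third map therefore gives
\[ y_3=y+\theta(zs+\pr{y}{w}d+zw),\qquad\text{with}\quad\pr{y_3}{s}=0. \]
By~\eqref{eq:switch} the last map subtracts $\theta zs$. Hence
$\Phi(y)=y+\theta(zw+\pr{y}{w}d)$, which proves (iii) and (iv).
\end{proof}

\section{Moves on configurations}\label{sec:moves}

Our aim is to add one vector of a configuration to another while leaving
everything else unchanged. This is done in three stages. The first move shears
many vectors at once. The second uses these shears to single out one vector, to
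which it adds an auxiliary vector. The third uses the second to turn part of the
given configuration into an adapted block.

\subsection{A move example}

Let $s,t,d,\gamma$ be vectors with $\pr{t}{s}=1$, all other pairs among them
being orthogonal. Write $M(s,t;d,\gamma)$ for the family of eight vectors made up
of $S(s,d,d)$ and $K(t,d,\gamma)$.

\begin{prop}\label{prop:shear}
Suppose that a configuration contains $M(s,t;d,\gamma)$, and that each of its
other vectors $y$ is orthogonal to $s$, to $t$, and to at least one of $d$ and
$\gamma$. Then for any $N\in\Z$ it can be changed by replacing every such $y$
with $y+N\pr{y}{d}\gamma$.
\end{prop}
\begin{proof}
Apply Proposition~\ref{prop:cycle} with $p=d$, so that $P=z$ and $c=T=0$. If
$z=0$ then (i) applies. Otherwise $G=0$ and (iii) applies. In both cases
$\Phi(y)=y+z\gamma$. Adding a multiple of $\gamma$ preserves $z$ and the
hypotheses, so the move can be repeated in either direction.
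\end{proof}

\subsection{The control vectors}\label{sec:control}

Let $\Lambda$ be any lattice of finite rank with an integral skew form. Let
$\Lambda_0$ be the lattice with a basis consisting of the ten vectors
\[ s,\ d,\ p,\ a,\qquad \hs,\ \hd,\ \hp,\qquad s_1,\ s_2,\ s_3 \]
together with a partner $u^*$ for each vector $u$ in this list. We set
$\pr{u^*}{u}=1$ and make all other pairs of basis vectors orthogonal. From now on
$V$ is the orthogonal sum $(\Lambda\oplus\Lambda_0)\otimes\Q$.

\begin{mdef}
The \textbf{control vectors} are the following $24+28+12=64$ vectors of
$\Lambda_0$.
\begin{enumerate}
\item[(H1)] The families $M(s_1,s_1^*;d,p^*)$, $M(s_2,s_2^*;d,s)$ and
$M(s_3,s_3^*;a,s)$.
\item[(H2)] The switch $S(s,d,p)$ and the six blocks $K(s^*,p,\gamma)$ with
\[ \gamma\in\{\hs^*,\ \hp,\ \hp^*,\ \hd,\ \hd^*,\ \hd+\hd^*\}. \]
\item[(H3)] The switch $S(\hs,\hd,\hp)$ and the two blocks
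$K(\hs^*,\hp,d^*)$ and $K(\hs^*,\hp,a^*)$.
\end{enumerate}
Write $\Gamma$ for the lattice generated by the six vectors $\gamma$ in (H2).
\end{mdef}

The remaining vectors will be indexed by $\{1,\dots,4r\}$, for any $r$. A
\textbf{quadruple} is a subset of the form $\{4j+1,\dots,4j+4\}$. Let $\zeta_i$
run through the signs $+1,-1,-1,+1$ on each quadruple, and define the
\textbf{label}
\[ \ell_i=\zeta_i\,(d^*+i\,a^*). \]
The labels are pairwise orthogonal, and they sum to zero over each quadruple.

\subsection{Moving a single vector}

\begin{prop}\label{prop:single}
Consider a configuration made up of the control vectors and vectors
\[ X_i\in\ell_i+\Lambda+\Gamma+\Z d,\qquad 1\le i\le4r. \]
For any index $e$ it can be changed by adding any element of $\Gamma+\Z d$ to
$X_e$, leaving all other vectors as they are.
\end{prop}
\begin{proof}
Fix one of the six vectors $\gamma$ in (H2), and choose an integer $N$ with
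$N\ge1+2|\pr{y}{\gamma}|$ for every vector $y$ of the configuration.

Call a vector \emph{active} if it pairs non-trivially with $d$ or $a$. The active
vectors are the $X_i$ and the four vectors in (H3) which involve $d^*$ or $a^*$.
All of them are orthogonal to $s$, $s^*$, $p$ and $p^*$. So
Proposition~\ref{prop:shear} applies to each family in (H1), and it continues to
apply after multiples of $s$ and $p^*$ have been added to active vectors. Use it
to replace every active vector $y$ by
\begin{equation}\label{eq:prepare}
y+N\pr{y}{d}\,p^*+2N\bigl(\pr{y}{a}-e\pr{y}{d}\bigr)\,s.
\end{equation}
The inactive vectors do not change.

Now apply Proposition~\ref{prop:cycle} to $S(s,d,p)$ and $K(s^*,p,\gamma)$. In
its notation $G=2|\pr{y}{\gamma}|\le N-1$, since~\eqref{eq:prepare} does not
affect pairings with $\gamma$. The vectors outside these two blocks fall into
three cases.

First suppose that $z=0$. Then $P=0$ and (i) applies, except for the two vectors
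of $M(s_1,s_1^*;d,p^*)$ which involve $p^*$. Those have $c=T=z=G=0$, so by (iii)
they are also fixed.

Next suppose that $z\ne0$ and that the vector is not $X_e$. Then $z=\pm1$, $c=0$
and $|P|=N$. The integer $\pr{y}{a}-e\pr{y}{d}$ equals $\zeta_i(i-e)$ for $X_i$,
and equals $\pm e$ for the two vectors of (H3) involving $d^*$. It is non-zero,
so $|T|\ge2N\ge|P|+|z|+G$. By (iv) the vector is fixed.

Finally, the vector indexed by $e$ has $c=T=0$, $|z|=1$ and $|P|=N$, so (iii)
applies. Its effect is given by the linear map
\[ E_\gamma(y)=y+\pr{y}{d}\gamma+\pr{y}{\gamma}d. \]

Both $\gamma$ and $d$ are orthogonal to $d$, $a$, $s$ and $p^*$, so
Proposition~\ref{prop:shear} can be used to undo~\eqref{eq:prepare}. The net
result is that $X_e$ is replaced by $E_\gamma(X_e)$ and nothing else changes.
The set $\ell_e+\Lambda+\Gamma+\Z d$ is preserved by $E_\gamma$ and by its
inverse $E_{-\gamma}$, so $X_e$ can equally be replaced by $E_{-\gamma}(X_e)$.

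As $\pr{X_e}{d}=\pm1$, these moves add $\pm\gamma$ to $X_e$ modulo $\Z d$. It
remains to add $\pm d$ by itself. For $\gamma,\gamma'\in\Gamma$ a direct
expansion gives
\[ E_{-\gamma-\gamma'}E_{\gamma'}E_\gamma(y)=y+\pr{y}{d}\pr{\gamma}{\gamma'}\,d. \]
Take $\gamma=\hd^*$ and $\gamma'=\hd$. All three moves are available by (H2), and
their composite adds $\zeta_ed$ to $X_e$. Its inverse adds $-\zeta_ed$.
\end{proof}

\subsection{Adding vectors from a block}

\begin{mdef}
For a list $x=(x_1,\dots,x_{4r})$ of vectors in $\Lambda$, let $\cC(x)$ be the
configuration made up of the control vectors and the vectors $X_i=x_i+\ell_i$.
\end{mdef}

The quiver of $\cC(x)$ has $4r+64$ vertices. Since the labels are pairwise
orthogonal, its subquiver on $\{1,\dots,4r\}$ has exchange matrix
$(\pr{x_i}{x_j})$.

\begin{prop}\label{prop:add}
Let $J$ be a union of quadruples such that $(x_j)_{j\in J}$ is a block. Let
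$j_1,j_2\in J$ be distinct and let $e\notin J$. If $x'$ is obtained from $x$ by
replacing $x_e$ with $x_e\pm(x_{j_1}+x_{j_2})$, then $\cC(x)$ can be changed
into $\cC(x')$.
\end{prop}
\begin{proof}
Exchanging $x$ and $x'$ if necessary, we may take the plus sign. The labels sum
to zero over $J$, so the vectors $x_j+\ell_j$ with $j\in J$ form a block. Put
$\varepsilon_j=1$ for $j=j_1,j_2$ and $\varepsilon_j=-1$ for all other $j\in J$.
Put $\sigma_{j_1}=1$ and $\sigma_{j_2}=-1$, and give each sign $\sigma_j$ to
half of the other indices in $J$. Let
\[ N=1+\sum_{j\in J}|\pr{x_e}{x_j}|. \]
By Proposition~\ref{prop:single} we can add $\sigma_j(\hs^*+\varepsilon_j\hp)$
to $X_j$ for each $j\in J$, and add $\hd^*+N\hp^*$ to $X_e$.

The configuration now contains three blocks adapted to $(\hs,\hs^*,\hd,\hp)$.
One is indexed by $J$ and has direction
\[ v_0=x_{j_1}+x_{j_2}+\ell_{j_1}+\ell_{j_2}. \]
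The other two are in (H3) and have directions $d^*$ and $a^*$. In all three the
vectors $\bar k$ lie in $\Lambda+\Z d^*+\Z a^*$.

Apply Proposition~\ref{prop:cycle} to $S(\hs,\hd,\hp)$ and any one of these
blocks. Apart from $X_e$, the only vectors not covered by (i) are the vectors of
(H2) which involve $\hd^*$ or $\hp^*$. Those involving $\hd^*$ have $P=G=0$, so
they are fixed by (ii). Those involving $\hp^*$ have $c=T=z=G=0$, so they are
fixed by (iii). Thus only $X_e$ can change.

The vector $X_e$ has $c=T=0$, $z=1$ and $P=N$. It has $G=N-1$ for the first block
and $G=0$ for the other two. By (iii) it is replaced by
$X_e+v+\pr{X_e}{v}\hd$, where $v$ is the direction of the chosen block. None of
the five numbers $c,T,z,P,G$ is affected by adding multiples of $v_0$, $d^*$,
$a^*$ or $\hd$ to $X_e$. So the three moves and their inverses can be applied
repeatedly.

Use the first move once, and then use the other two to subtract
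$\ell_{j_1}+\ell_{j_2}\in\Z d^*+\Z a^*$. At this point $X_i\in x_i'+\ell_i+\Gamma$
for every $i$. Removing the components in $\Gamma$ by
Proposition~\ref{prop:single} leaves $\cC(x')$.
\end{proof}

\section{Constructing universal quivers}\label{sec:universal}

It remains to arrange for enough blocks to be present. To \textbf{pad} a list of
vectors, append the negative of their sum, called the \textbf{balancing vector},
and then between one and four zero vectors so that the length is divisible by
four. This adds at most five entries. We will take $x$ to be a concatenation of
padded lists, and will never alter the appended zero vectors.

Taking $j_2$ in Proposition~\ref{prop:add} to index one of these zero vectors
gives the following rule.
\begin{quote}
$(*)$\quad Whenever one of the padded lists is a block, any integer combination
of its vectors can be added to any vector outside it.
\end{quote}
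Each time we use $(*)$ to alter a vector in another list, we use it again to make
the opposite change to the balancing vector of that list. All padded lists then
keep sum zero. In particular a padded list is a block as soon as its original
entries are pairwise orthogonal.

We also recall that $SL_n(\Z)$ is generated by the elementary matrices $E_{ij}$,
which add row $j$ to row $i$. If $\{1,\dots,n\}$ is divided into two or more
non-empty parts, then the $E_{ij}$ with $i$ and $j$ in different parts suffice.
Indeed, when $i$ and $j$ lie in the same part, $E_{ij}$ is the commutator of
$E_{ik}$ and $E_{kj}$ for any $k$ in another part.

\begin{thm}\label{thm:universal}
The least number $u(n)$ of vertices of an $n$-universal quiver satisfies
\[ \lfloor 3n/2\rfloor\le u(n)\le\lfloor 3n/2\rfloor+81. \]
\end{thm}
\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. For the upper bound put
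$m=\lceil n/2\rceil$. Let $\Lambda$ have basis
$\rho_1,\dots,\rho_m,\tau_1,\dots,\tau_m$, with $\pr{\rho_j}{\tau_j}=1$ and all
other pairs orthogonal. Let $x$ be obtained by padding and concatenating the
three lists
\[ (\rho_1,\dots,\rho_m),\qquad(0,\dots,0),\qquad(\tau_1,\dots,\tau_m), \]
each of length $m$. The quiver $U$ of $\cC(x)$ has at most
$3m+15+64\le\lfloor3n/2\rfloor+81$ vertices. We show that every quiver $R$ with
$2m$ vertices embeds in $U$.

By Theorem~\ref{thm:normal} we can write $B_R=gDg^T$ with $g\in GL_{2m}(\Z)$,
where $D_{j,m+j}=-D_{m+j,j}=\delta_j$ for $1\le j\le m$ and all other entries of
$D$ vanish. Negating $\delta_1$ and the first column of $g$ if necessary, we may
assume that $\det g=1$. The matrix of pairings of
$\rho_1,\dots,\rho_m,\delta_1\tau_1,\dots,\delta_m\tau_m$ is $D$. So $B_R$ is the
matrix of pairings of the vectors
\begin{equation}\label{eq:target}
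\sum_{j=1}^m g_{ij}\,\rho_j+\sum_{j=1}^m g_{i,m+j}\,\delta_j\tau_j,
\qquad1\le i\le2m.
\end{equation}

Consider the $2m$ original entries of the first two lists. As long as they lie in
the span of the $\rho_j$, both padded lists are blocks. So $(*)$ allows every
elementary row operation between the two lists, and hence the action of all of
$SL_{2m}(\Z)$. Applying $g$ makes the $i$th entry equal to the first sum
in~\eqref{eq:target}. The third list has not been altered and is a block, so
$(*)$ then allows us to add the second sum. The resulting quiver is
mutation-equivalent to $U$ and contains $R$.
\end{proof}

In the proof above the first two lists were blocks because their entries were
orthogonal. For a general quiver we make short lists orthogonal one at a time,
using a small auxiliary lattice which is returned to its original state after
each step.

\begin{thm}\label{thm:stable}
For any quiver $R$ with $n\ge2$ vertices there is a quiver with at most
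$n+7\sqrt n+82$ vertices in whose mutation class every quiver congruent to $R$
occurs as a subquiver.
\end{thm}
\begin{proof}
Put $L=\lfloor\sqrt n\rfloor+1$. Let $\Lambda$ be the orthogonal sum of $\Z^n$,
with basis $b_1,\dots,b_n$ and form $B_R$, and a lattice $\Lambda'$ with basis
$\rho_1,\dots,\rho_L,\tau_1,\dots,\tau_L$ paired as in the previous proof. Since
$L<n+1\le L^2$, the list $(b_1,\dots,b_n,0)$ can be cut into at least two and at
most $L$ non-empty lists, each of length at most $L$. Call these the \emph{main}
lists.

Let $x$ be obtained by padding and concatenating the main lists and the two lists
$(\rho_1,\dots,\rho_L)$ and $(\tau_1,\dots,\tau_L)$. The number of vertices of
the quiver $U$ of $\cC(x)$ is at most
\[ (n+1)+5L+2(L+5)+64\le n+7\sqrt n+82. \]
The last two lists are blocks and will never be altered. By $(*)$, any element of
$\Lambda'$ can be added to any entry of a main list.

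Suppose that the $n+1$ original entries of the main lists currently lie in
$\Z^n$. Let $w_1,\dots,w_h$ be the entries of one main list and let $y$ be an
entry of another. We claim that $y$ can be replaced by $y\pm w_i$ for any $i$.
First replace each $w_i$ by
\[ \tilde w_i=w_i+\rho_i+\sum_{i<j\le h}\pr{w_i}{w_j}\,\tau_j. \]
For $i<j$ we have
$\pr{\tilde w_i}{\tilde w_j}=\pr{w_i}{w_j}+\pr{w_i}{w_j}\pr{\tau_j}{\rho_j}=0$,
so this padded list has become a block. Use $(*)$ to add $\pm\tilde w_i$ to $y$.
Then remove the components in $\Lambda'$ from all entries of the main lists. This
proves the claim.

It follows that any element of $SL_{n+1}(\Z)$ can be applied to
$(b_1,\dots,b_n,0)$. Given $g\in GL_n(\Z)$, apply the block diagonal matrix with
blocks $g$ and $\det g$. The first $n$ entries then have $gB_Rg^T$ as their
matrix of pairings, so the quiver with this exchange matrix embeds in $U$.
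\end{proof}

Together with Proposition~\ref{prop:congruent}, this reduces the question in the
introduction to one about integral skew forms.

\begin{cor}\label{cor:family}
Let $\mathcal F$ be a collection of quivers. Suppose that there is a
skew-symmetric integer matrix $A$ such that the exchange matrix of each member of
$\mathcal F$ is a principal submatrix of a matrix congruent to $A$, and let
$N_0\ge2$ be the least size of such an $A$. Then the least number $N$ of vertices
of a quiver in which every member of $\mathcal F$ embeds satisfies
\[ N_0\le N\le N_0+7\sqrt{N_0}+82. \]
If there is no such matrix then there is no such quiver.
\end{cor}
\begin{proof}
If every member of $\mathcal F$ embeds in $Q$, then $A=B_Q$ has the stated
property by Proposition~\ref{prop:congruent}. For the upper bound apply
Theorem~\ref{thm:stable} to the quiver with exchange matrix $A$.
\end{proof}

\begin{rem}
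The constants have not been optimised. We do not know whether the term $\sqrt n$
in Theorem~\ref{thm:stable} is necessary.
\end{rem}

\subsection{A restriction on mutation invariants}

Let $f$ be a real-valued function on isomorphism classes of quivers which is
constant on mutation classes. Call $f$ \textbf{additive} if its value on a
disjoint union is the sum of its values on the parts. Call it \textbf{$C$-Lipschitz}
if removing a vertex changes it by at most $C$. The rank of the exchange matrix,
over $\Q$ or modulo a prime, is additive and $2$-Lipschitz.

\begin{cor}\label{cor:invariants}
If $f$ is $C$-Lipschitz and $R,R'$ are congruent quivers with $n\ge2$ vertices,
then
\[ |f(R)-f(R')|\le2C(7\sqrt n+82). \]
If $f$ is also additive then $f(R)=f(R')$, and $f$ is determined by its values on
quivers with at most two vertices.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:stable}, the quivers $R$ and $R'$ are obtained from two
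mutation-equivalent quivers by removing at most $7\sqrt n+82$ vertices from each.
This gives the inequality. If $f$ is additive, apply the inequality to the
disjoint unions of $k$ copies of $R$ and of $R'$ to get
\[ k\,|f(R)-f(R')|\le2C(7\sqrt{kn}+82). \]
Letting $k$ tend to infinity gives $f(R)=f(R')$. By Theorem~\ref{thm:normal},
every quiver is congruent to a disjoint union of quivers with at most two
vertices.
\end{proof}

\appendix
\section{Checking the basic move}\label{sec:check}

The move of Proposition~\ref{prop:shear} can be followed using
only~\eqref{eq:mut}. Take vertices $k_1,\dots,k_4$ and $u_1,\dots,u_4$, forming
sets $K$ and $S$, with no arrows inside either set and with
\[ (b_{k_iu_j})=\begin{pmatrix}
1&1&-1&-1\\-1&-1&1&1\\1&1&-1&-1\\-1&-1&1&1
\end{pmatrix}. \]
This is the quiver of $M(s,t;d,\gamma)$. Mutating at all of $K$, or at all of
$S$, negates the displayed matrix and creates no arrows inside either set.

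Add two vertices $e$ and $f$, corresponding to vectors orthogonal to $s$ and $t$
with $\pr{e}{d}=\pr{f}{\gamma}=1$ and $\pr{e}{\gamma}=\pr{f}{d}=0$. Their rows in
the exchange matrix change as follows.

\begin{center}
\small
\begin{tabular}{l|cc|cc|c}
 & $e$ to $K$ & $e$ to $S$ & $f$ to $K$ & $f$ to $S$ & $b_{ef}$\\ \hline
start & $(1,-1,-1,1)$ & $(2,-2,1,-1)$ & $(1,0,-1,0)$ & $(0,0,0,0)$ & $b$\\
after $K$ & $(-1,1,1,-1)$ & $(2,-2,1,-1)$ & $(-1,0,1,0)$ & $(1,1,-1,-1)$ & $b$\\
after $S$ & $(0,0,2,-2)$ & $(-2,2,-1,1)$ & $(-1,0,1,0)$ & $(-1,-1,1,1)$ & $b-1$\\
after $K$ & $(0,0,-2,2)$ & $(-2,2,-1,1)$ & $(1,0,-1,0)$ & $(0,0,0,0)$ & $b-1$\\
after $S$ & $(1,-1,-1,1)$ & $(2,-2,1,-1)$ & $(1,0,-1,0)$ & $(0,0,0,0)$ & $b-1$
\end{tabular}
\end{center}

The sixteen mutations change only $b_{ef}$, which decreases by one. This agrees
with replacing $e$ by $e+\gamma$, since $\pr{\gamma}{f}=-1$.

\end{document}
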